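\documentclass[11pt,a4paper]{article}
\usepackage{mathptmx}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
  {\LARGE\bfseries A Logarithmic Gain over the Sphere Bound\\ in Moser's Cube Problem\par}
  \vspace{0.55em}
  {\large Ranked Records and Score Synchronization\par}
  \vspace{0.65em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $c'_{n,3}$ be the largest size of a subset of $\{-1,0,1\}^n$ with no three collinear points. Since 1972, the best lower bounds have had the order $3^n/\sqrt n$ of a single sphere. We show that this order is not optimal, by proving
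\[
  c'_{n,3}\ge\Bigl(\frac{3}{32\sqrt\pi}-o(1)\Bigr)\frac{3^n\log_2 n}{\sqrt n}.
\]
The construction resembles the scheme of two-color synchronization followed by joint filling that Lu recently used for cap sets. Each point receives a record consisting of power sums of its coordinate labels. The point is kept when its number of zeros lies in an interval of length $\Theta(\log n)$ assigned to that record. A convex ordering of the records places these intervals so that every surviving line has a single record and few moving coordinates, and the power sums exclude such lines. The same argument gains a logarithmic factor for the cube of side four. It also partitions either cube into $O(n/\log n)$ line-free sets.
\end{abstract}

\section{Introduction and Main Result}

Put $\Sigma_3=\{-1,0,1\}$ and $\Sigma_4=\{-3,-1,1,3\}$, and let $k\in\{3,4\}$ throughout. A \emph{geometric line}, or simply a \emph{line}, is a nonconstant $k$-term arithmetic progression in $\Sigma_k^n\subset\Z^n$. Along a line, each coordinate either stays fixed or runs through $\Sigma_k$ upward or downward. A subset of $\Sigma_k^n$ containing no line is a \emph{Moser set}, and $c'_{n,k}$ denotes the largest size of a Moser set. For $k=3$ the condition says that no three points are collinear in $\mathbb R^n$.

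Call the largest and smallest letters of $\Sigma_k$ \emph{outer} and the others \emph{inner}. The \emph{sphere} $S_i$ consists of the points with exactly $i$ inner letters. It lies on a Euclidean sphere, so it is a Moser set. Stirling's formula shows that the largest spheres satisfy
\begin{equation}\label{eq:sphere}
  |S_i|=(\kappa_k+o(1))\frac{k^n}{\sqrt n}
  \quad\text{for } i=\frac{k-2}{k}\,n+o(\sqrt n),
  \qquad \kappa_3=\frac{3}{2\sqrt\pi},\quad \kappa_4=\sqrt{\frac2\pi}.
\end{equation}

Moser posed the problem of estimating $c'_{n,3}$ in 1970 \cite{moser}. Koml\'os \cite{komlos} and Chv\'atal \cite{chvatal} gave lower bounds of order $3^n/\sqrt n$, the latter by combining several spheres thinned by error-correcting codes. The Polymath project \cite{polymath} reached $(2\kappa_k-o(1))k^n/\sqrt n$ for both $k=3$ and $k=4$. For $k=3$ it also showed that the factor $2$ is best possible when membership depends only on how often each letter occurs. For side length five, by contrast, it found sets of the much larger density $\exp(-O(\sqrt{\log n}))$. As for upper bounds, the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{fk} gives $c'_{n,k}=o(k^n)$. The work of Bhangale, Khot, Liu, and Minzer \cite{bklm} gives $c'_{n,3}=O\bigl(3^n(\log\log\log\log n)^{-c}\bigr)$ for some $c>0$.

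To our knowledge it has remained open, for both side lengths, whether a Moser set can exceed the largest sphere by an unbounded factor. We prove that it can.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
  c'_{n,3}\ge\Bigl(\frac{\kappa_3}{16}-o(1)\Bigr)\frac{3^n\log_2 n}{\sqrt n},
  \qquad
  c'_{n,4}\ge\Bigl(\frac{\kappa_4}{16}-o(1)\Bigr)\frac{4^n\log_3 n}{\sqrt n}.
\]
In particular, $c'_{n,k}\sqrt n/k^n\to\infty$ for $k=3$ and $k=4$.
\end{theorem}

The true order of $c'_{n,k}$ is not determined here. The method does also improve, by an unbounded factor, the partition of the cube into its $n+1$ spheres.

\begin{theorem}\label{thm:partition}
For $k\in\{3,4\}$, the cube $\Sigma_k^n$ can be partitioned into at most $(4+o(1))\,n/\log_{k-1}n$ Moser sets.
\end{theorem}

\subsection*{Outline of the Construction and Origin of the Gain}

The plan resembles Lu's construction of ternary cap sets \cite{lu}. There, positions are colored marked or ordinary, and an integer score is confined to an interval that depends on a type. The intervals are chosen so that every forbidden triple falls inside a single \emph{record}. The building blocks may then contain lines, because one joint filling per record removes them afterward. We use slabs of $m$ consecutive spheres as the building blocks. None of the lemmas or computations of \cite{lu} is needed. There are three steps.

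\begin{enumerate}
  \item \textbf{Synchronization by score intervals.} The score of a point is its number of inner letters, and its record is its image under a homomorphism. Each record has a rank, which selects a slab. The two endpoints of a line have equal scores, so if both are kept, their records have equal ranks. Section~\ref{sec:sync} gives a condition on the ranks under which the whole line must then have one record (Proposition~\ref{prop:sync}).

  \item \textbf{Many records with few ranks.} The slabs must fit among the $O(\sqrt n)$ most frequent scores. Section~\ref{sec:rank} uses the convexity argument of Behrend \cite{behrend} to accommodate $n^{\Theta(\log n)}$ records in $o(\sqrt n/\log n)$ ranks (Lemma~\ref{lem:rank}). Appendix~\ref{app:barrier} shows, for $k=3$, that polynomially many records could gain only a constant factor.

  \item \textbf{Joint filling of the slabs.} Section~\ref{sec:fill} takes the record to be the syndrome of a code on all $n$ positions (Lemma~\ref{lem:code}). The points of one record then fill their slab without forming a line. A single record contributes very few points, but every record is used, so the redundancy of the code is recovered in the total. The outcome is a Moser set asymptotically as large as $m$ full spheres, with $m=\Theta(\log n)$.
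\end{enumerate}

The closest precedent within Moser's problem is the construction for $k=4$ in \cite{polymath}, where a parity decides which two of four adjacent spheres a point may occupy. Thickening a sphere is also the source of Elkin's improvement of Behrend's bound \cite{elkin}, although the short progressions are removed there by a different argument.

\section{Synchronizing Records via Score Intervals}\label{sec:sync}

This section shows how score intervals, placed according to a suitable ordering of the records, confine every line to one record.

Color a position \emph{marked} if it carries an inner letter and \emph{ordinary} otherwise. For $k=3$ these are the colors $T=\{0\}$ and $O=\{-1,1\}$ of the scalar slot in \cite{lu}. The \emph{score} $\nu(x)$ is the number of marked positions of $x$.

List the points of a line in order as $x^{(0)},\ldots,x^{(k-1)}$. Its common difference is $(k-2)\delta$ for a nonzero vector $\delta\in\{-1,0,1\}^n$, called the \emph{direction}. The \emph{weight} $|\delta|$ is the number of nonzero entries of $\delta$. Every moving position is ordinary in both endpoints and marked in $x^{(1)}$. Therefore
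\begin{equation}\label{eq:score}
  \nu(x^{(k-1)})=\nu(x^{(0)}),
  \qquad
  \nu(x^{(1)})=\nu(x^{(0)})+|\delta|.
\end{equation}

A small case shows how \eqref{eq:score} is used. Let $k=3$, let $u(x)\in\{0,1,2\}$ be the coordinate sum of $x$ modulo $3$, and fix an integer $j$. Keep $x$ when $\lfloor\nu(x)/2\rfloor=j+u(x)$. On a surviving line the endpoints have equal scores and hence equal values of $u$. Thus $\sum_i\delta_i\equiv0\pmod 3$, and the midpoint has that value of $u$ as well. All three scores now lie in one pair of consecutive integers. This gives $|\delta|=1$, which contradicts the congruence.

In this example, different values of $u$ receive different intervals. The next definition allows records to share an interval.

\begin{definition}[Ranking]\label{def:ranking}
Let $G$ be a finite abelian group. A \emph{ranking of $G$ with $R$ ranks} is a map $\rho:G\to\{0,\ldots,R-1\}$ such that, for all $u,g\in G$ with $g\ne0$,
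\begin{equation}\label{eq:ranking}
  \rho(u)=\rho\bigl(u+(k-1)g\bigr)
  \quad\Longrightarrow\quad
  \rho(u+g)<\rho(u).
\end{equation}
\end{definition}

Fix a finite abelian group $G$ of odd order, a ranking $\rho$ of $G$ with $R$ ranks, a homomorphism $h:\Z^n\to G$, and an integer $m\ge1$. We call $h(x)$ the \emph{record} of $x$. Define
\begin{equation}\label{eq:classes}
  \Phi(x)=\Bigl\lfloor\frac{\nu(x)}{m}\Bigr\rfloor-\rho(h(x)),
  \qquad
  A_j=\{x\in\Sigma_k^n:\Phi(x)=j\}\quad(j\in\Z).
\end{equation}
A point with record $u$ thus belongs to $A_j$ exactly when
\[
  m\bigl(j+\rho(u)\bigr)\le\nu(x)<m\bigl(j+\rho(u)+1\bigr).
\]

\begin{proposition}[Record synchronization]\label{prop:sync}
If a line with direction $\delta$ is contained in some $A_j$, then $h(\delta)=0$ and $|\delta|<m$.
\end{proposition}
\begin{proof}
Put $u=h(x^{(0)})$ and $g=(k-2)h(\delta)$, so that $x^{(i)}$ has record $u+ig$. The endpoints have the same value of $\Phi$, and by \eqref{eq:score} they have the same score. Hence $\rho(u)=\rho(u+(k-1)g)$.

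Suppose that $g\ne0$. Then \eqref{eq:ranking} gives $\rho(u+g)<\rho(u)$, while \eqref{eq:score} gives $\lfloor\nu(x^{(1)})/m\rfloor\ge\lfloor\nu(x^{(0)})/m\rfloor$. Together these imply $\Phi(x^{(1)})>\Phi(x^{(0)})$, a contradiction.

Thus $g=0$. Since $k-2\in\{1,2\}$ and $|G|$ is odd, $h(\delta)=0$. The points $x^{(0)}$ and $x^{(1)}$ now have the same record and the same value of $\Phi$, so $\lfloor\nu(x^{(1)})/m\rfloor=\lfloor\nu(x^{(0)})/m\rfloor$. Their scores differ by $|\delta|$, and therefore $|\delta|<m$.
\end{proof}

\section{Ranking Many Records with Few Ranks}\label{sec:rank}

We next rank the group $\F_p^r$ with far fewer ranks than elements. As in Behrend's construction \cite{behrend}, we lift to an integer box and use the strict convexity of the Euclidean norm. Every record must be kept, so we cannot shrink the box to prevent progressions from wrapping around modulo $p$. Instead we include a residue class in the rank.

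\begin{lemma}[Convex ranking]\label{lem:rank}
For every prime $p\ge5$ and every $r\ge1$, the group $\F_p^r$ has a ranking with at most $(k-1)^r\,r p^2$ ranks.
\end{lemma}
\begin{proof}
For $u\in\F_p^r$, let $\tilde u$ be its unique integer representative in the box
\[
  B=\Bigl[-\frac{p-1}{2},\frac{p-1}{2}\Bigr]^r.
\]
Give $u$ the label
\[
  \bigl(\|\tilde u\|^2,\ \tilde u\bmod(k-1)\bigr).
\]
The first entry takes at most $r(p-1)^2/4+1\le rp^2$ values, and the second takes at most $(k-1)^r$. Order the labels by increasing first entry, breaking ties between distinct labels arbitrarily. Let $\rho(u)$ be the position of the label of $u$ in this order, counted from $0$.

Let $g\ne0$, put $v=u+(k-1)g$, and assume that $\rho(u)=\rho(v)$. Then $u$ and $v$ have the same label. Equality of the second entries shows that
\[
  w=\frac{\tilde v-\tilde u}{k-1}
\]
is an integer vector. As $k-1$ is invertible modulo $p$, the vector $w$ reduces to $g$. In particular $w\ne0$.

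The integer point $\tilde u+w$ lies on the segment from $\tilde u$ to $\tilde v$, and hence in $B$. It is therefore the representative of $u+g$. Equality of the first entries says that $\|\tilde u+(k-1)w\|^2=\|\tilde u\|^2$, or equivalently $2\langle\tilde u,w\rangle=-(k-1)\|w\|^2$. Consequently
\[
  \|\tilde u+w\|^2=\|\tilde u\|^2-(k-2)\|w\|^2<\|\tilde u\|^2,
\]
and so $\rho(u+g)<\rho(u)$.
\end{proof}

\begin{example}
Take $k=3$, $p=5$, and $r=2$. The records $(2,0)$ and $(0,2)$ have the same label. Their midpoint $(1,1)$ has squared norm $2<4$ and hence a lower rank. The records $(1,0)$ and $(0,1)$ also have equal norms, but their midpoint in $\F_5^2$ is $(-2,-2)$, of squared norm $8>1$. The norm alone would therefore not give a ranking. The residues modulo $2$ separate this second pair.
\end{example}

\section{Joint Filling and the Final Count}\label{sec:fill}

This section chooses $h$ so that the two conclusions of Proposition~\ref{prop:sync} are incompatible, and then estimates the largest class $A_j$.

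\subsection{Power-Sum Records}

The following lemma is a standard argument from the theory of $B_h$-sets and constant weight codes; compare \cite{bc,gs}. We include its proof.

\begin{lemma}[Exclusion of short directions]\label{lem:code}
Let $e,t\ge1$, and let $p$ be a prime with $p>2t+1$ and $p^e\ge n$. There is a homomorphism $h:\Z^n\to\F_p^{et+1}$ such that $h(\delta)\ne0$ for every $\delta\in\{-1,0,1\}^n$ with $0<|\delta|<2t+2$.
\end{lemma}
\begin{proof}
Choose distinct $\alpha_1,\ldots,\alpha_n\in\F_{p^e}$ and set
\[
  h(x)=\Bigl(\sum_i x_i,\ \sum_i x_i\alpha_i,\ \ldots,\ \sum_i x_i\alpha_i^t\Bigr)
  \in\F_p\times(\F_{p^e})^t.
\]
As an additive group, the target is isomorphic to $\F_p^{et+1}$.

Suppose that $h(\delta)=0$ and $0<|\delta|\le2t+1$. Let $P$ and $N$ be the sets of positions where $\delta$ equals $+1$ and $-1$, respectively. The integer $|P|-|N|$ is divisible by $p$ and has absolute value less than $p$. Hence $|P|=|N|=s$, where $1\le s\le t$.

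The remaining entries of $h(\delta)$ show that $\{\alpha_i:i\in P\}$ and $\{\alpha_i:i\in N\}$ have the same first $s$ power sums. Since $p>s$, Newton's identities show that they have the same elementary symmetric functions. Thus
\[
  \prod_{i\in P}(X-\alpha_i)=\prod_{i\in N}(X-\alpha_i).
\]
The $\alpha_i$ are distinct, so $P=N$. This is impossible, because $P$ and $N$ are disjoint and nonempty.
\end{proof}

\subsection{Counting and Choice of Parameters}

Since the classes $A_j$ partition the cube, the count requires no information about how the records are distributed.

\begin{proposition}[Size of the largest class]\label{prop:count}
In the setting of \eqref{eq:classes}, suppose that $h(\delta)\ne0$ for every $\delta\in\{-1,0,1\}^n$ with $0<|\delta|<m$. Then:
\begin{enumerate}
  \item Every $A_j$ is a Moser set, and at most $n/m+R$ of these sets are nonempty.
  \item For every set $I\subseteq\{0,\ldots,n\}$ of $L$ consecutive integers,
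  \begin{equation}\label{eq:count}
    c'_{n,k}\ge\frac{m}{L+m(R+1)}\sum_{i\in I}|S_i|.
  \end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:sync}, a line in $A_j$ would have a direction that the hypothesis excludes. The values of $\Phi$ are integers between $-(R-1)$ and $\lfloor n/m\rfloor$. This proves part~1.

On $\bigcup_{i\in I}S_i$, the quantity $\lfloor\nu(x)/m\rfloor$ ranges over at most $L/m+2$ consecutive integers. Hence $\Phi$ takes at most $L/m+R+1$ values there. Part~2 follows from the pigeonhole principle.
\end{proof}

The small case in Section~\ref{sec:sync} has $m=2$ and $R=3$, and \eqref{eq:count} then recovers the constant $2\kappa_3$ of \cite{polymath}. We now let $m$ grow.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:partition}]
Fix $e\in\{4,8\}$ and let $n$ be large. By Bertrand's postulate there is a prime $p$ with $n^{1/e}\le p\le4n^{1/e}$. Let $t$ be the largest integer such that
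\[
  (k-1)^{et}\le\frac{n^{2/e}}{(\log n)^3},
\]
and put $m=2t+2$. Then $t=(2/e^2-o(1))\log_{k-1}n$. In particular $t\ge1$ and $p>\max(3,2t+1)$ for large $n$.

Take $G=\F_p^{et+1}$, with the homomorphism of Lemma~\ref{lem:code} and the ranking of Lemma~\ref{lem:rank}. Proposition~\ref{prop:count} applies with
\begin{equation}\label{eq:parameters}
  m=\Bigl(\frac4{e^2}-o(1)\Bigr)\log_{k-1}n,
  \qquad
  R\le(k-1)^{et+1}(et+1)p^2=O\Bigl(\frac{n^{4/e}}{(\log n)^2}\Bigr).
\end{equation}

For Theorem~\ref{thm:main}, choose $e=8$. Let $I$ consist of $L=\lfloor\sqrt{n/\log n}\rfloor$ consecutive integers starting at $\lfloor(k-2)n/k\rfloor$. By \eqref{eq:parameters},
\[
  m(R+1)=O(\sqrt n/\log n)=o(L).
\]
Since $L=o(\sqrt n)$, the estimate \eqref{eq:sphere} holds uniformly for $i\in I$. Inequality \eqref{eq:count} therefore gives
\[
  c'_{n,k}\ge(1-o(1))\,m\,\kappa_k\frac{k^n}{\sqrt n}
  =\Bigl(\frac{\kappa_k}{16}-o(1)\Bigr)\frac{k^n\log_{k-1}n}{\sqrt n}.
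\]

For Theorem~\ref{thm:partition}, choose $e=4$. Now $m=(1/4-o(1))\log_{k-1}n$ and $R=O(n/(\log n)^2)$. The nonempty classes $A_j$ partition $\Sigma_k^n$ into at most $n/m+R=(4+o(1))\,n/\log_{k-1}n$ Moser sets.
\end{proof}

\appendix

\section{Why Polynomially Many Records Do Not Suffice}\label{app:barrier}

The proof of Theorem~\ref{thm:main} uses a group of order $n^{\Theta(\log n)}$. This appendix shows that, for $k=3$, a superpolynomial number of records is necessary for any unbounded gain from a score and a linear record. Sets defined by letter counts are the special case $h(x)=\sum_i x_i$.

\begin{proposition}[Barrier for few records]
Fix $C>0$. Let $h$ be a homomorphism from $\Z^n$ to an abelian group, taking at most $n^C$ values on $\Sigma_3^n$. Let $A\subseteq\Sigma_3^n$ be a Moser set for which membership of $x$ depends only on $(\nu(x),h(x))$. Then $|A|=O_C(3^n/\sqrt n)$.
\end{proposition}
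\begin{proof}
Put $t=\lfloor C\rfloor+1$ and let $n$ be large. Any set of at least $n/2$ positions has more than $n^C$ subsets of size $t$. Two of their indicator vectors have the same image under $h$. Their difference is a nonzero $\delta\in\{-1,0,1\}^n$ with $h(\delta)=0$ and even weight at most $2t$.

Repeating this on the unused positions gives at least $n/(4t)$ such vectors with disjoint supports. Among them choose $\delta_1,\ldots,\delta_s$ with a common weight $w$, where $s\ge n/(4t^2)$.

Call $j$ \emph{free} for $x$ if $x$ agrees with one of $-\delta_j,0,\delta_j$ on the support of $\delta_j$. Let $N=N(x)$ be the number of free indices. Varying each free block among these three values partitions $\Sigma_3^n$ into affine copies of cubes $\Sigma_3^N$. On such a copy $h$ is constant, and $\nu$ equals a constant plus $w$ times the number of free blocks set to zero. Thus $A$ meets the copy in a union of spheres of $\Sigma_3^N$.

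The union of two different spheres contains a line: take a point of the sphere with more zeros, and replace a suitable set of its zeros by all $+1$ and by all $-1$. Hence $A$ contains at most one sphere of each copy, and its density there is $O(1/\sqrt{N+1})$.

For a uniformly random $x$, the variable $N$ is binomial with mean $3^{1-w}s=\Omega_C(n)$. By Chebyshev's inequality, it falls below half its mean with probability $O_C(1/n)$. Averaging over the copies gives $|A|/3^n=O_C(1/\sqrt n)$.
\end{proof}

\end{document}
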